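\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\IH}{I\!H}
\newcommand{\arrow}{\longrightarrow}
\newcommand{\Tors}{\operatorname{Tors}}
\newcommand{\mult}{\operatorname{mult}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\begin{center}
{\LARGE\bf Multiplicity of singularities is a bi-Lipschitz invariant up to a regulator}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small\hspace{0.10\linewidth}
\begin{minipage}[t]{0.85\linewidth}
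{\bf Abstract.}
We show that the degree of any irreducible complex cone is the product of a
topological invariant, made of torsion orders, and a regulator, made of
determinants of Lefschetz maps. Thus the regulators of the tangent cone are the
only obstruction to the bi-Lipschitz invariance of multiplicity. In particular,
in every dimension and codimension, multiplicity is a bi-Lipschitz invariant
when the links of the components of the tangent cone are rational homology
spheres, in either the ordinary or the intersection sense.
\end{minipage}}

\tableofcontents

\section{Introduction}

Zariski asked in \cite{Z} whether the embedded topological type of a complex
hypersurface germ determines its multiplicity. Counterexamples were recently
announced in \cite{OAI}, which leaves the metric versions of his question.
For ambient bi-Lipschitz equivalence of hypersurfaces, the answer is positive in
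$\C^3$ (Fernandes and Sampaio, \cite{FS}), in $\C^4$ (Sampaio, \cite{Sa2}), and
for multiplicity two (Fernandes, Jelonek and Sampaio, \cite{FJS2}). Homeomorphic
hypersurface cones with isolated singularities also have the same degree
(\cite{FJS1}).

Less is true in arbitrary codimension. Multiplicity one is preserved by
bi-Lipschitz homeomorphisms for the outer metric (\cite{BFLS}, \cite{Sa1}).
Fern\'andez de Bobadilla, Fernandes and Sampaio proved in \cite{FFS} that all
multiplicities are preserved in dimension two, and conjectured the same in every
dimension. Birbrair, Fernandes, Sampaio and Verbitsky \cite{BFSV} refuted this
conjecture with cones over $\C P^1\times\C P^1$.

In this paper we find the correction term which makes the conjecture true.
For any irreducible complex cone $Z$, with arbitrary singularities, we prove that
\[
\deg Z=T(Z)\,R(Z).
\]
Here $T(Z)$ is the alternating product of the orders of the torsion in the
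intersection cohomology of the link, and depends only on the topology of $Z$.
The regulator $R(Z)$ compares two lattices in the rational intersection
cohomology by means of the hard Lefschetz theorem. It equals $1$ in dimension
two, which recovers the theorem of \cite{FFS}, and it equals the degree in the
examples of \cite{BFSV}. The consequences for germs are collected in
Theorem~\ref{main}: multiplicity is a bi-Lipschitz invariant when the links of
the components of the tangent cone are rational homology spheres, and it takes
finitely many values in a bi-Lipschitz class when only classes of odd degree
contribute to the regulators. For cones over smooth surfaces with simply
connected link, our condition for invariance is also necessary.

These results do not settle the metric Zariski conjecture for hypersurfaces,
whose first open case is $\C^5$ (see \cite{Sa2}).

The idea of reading the degree from the Gysin sequence of the link goes back to
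Prill \cite{P}, and it is the main tool of \cite{FFS}. Juteau and Williamson
\cite{JW} related equivariant multiplicities at rationally smooth points to the
torsion of the link. Our calculation is an elementary form of the calculation of
the Reidemeister torsion of a circle bundle (compare \cite{LST}), carried out in
intersection cohomology.

\section{Intersection cohomology of links}

Let $E\subset\C P^N$ be an irreducible projective variety of dimension $m$, and
$Z\subset\C^{N+1}$ the cone over it. The link $L=Z\cap S^{2N+1}$ has real
dimension $2m+1$, and is the total space of a circle bundle $\pi:L\arrow E$. We
denote the hyperplane class of $E$ by $h$.

We write $\IH^*$ for intersection cohomology with middle perversity, graded so
that it agrees with $H^*$ on a manifold. Coefficients are in $\Z$ unless
indicated. We use the following facts from \cite{GM}. The groups $\IH^*(E)$ and
$\IH^*(L)$ are finitely generated. Intersection cohomology, with or without
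compact supports, is invariant under homeomorphisms. Over $\Q$ it satisfies
Poincar\'e duality, and the pairing depends only on the oriented topological space.

Since the regular part of $E$ is connected, $\IH^0(E)=\Z$, and $\IH^{2m}(E)=\Z$
is generated by the class of a regular point. The element $h^m\cdot1$ is
$\deg E$ times this generator.

The intersection complex of $L$ is the pullback of that of $E$. The projection
formula therefore gives the Gysin sequence
\begin{equation}\label{gysin}
\cdots\arrow\IH^{i-2}(E)\stackrel{h}{\arrow}\IH^i(E)
\stackrel{\pi^*}{\arrow}\IH^i(L)\stackrel{\pi_*}{\arrow}\IH^{i-1}(E)\arrow\cdots
\end{equation}

\begin{theorem}[Hard Lefschetz, \cite{BBD}]
For $0\le k\le m$, the map $h^{m-k}:\IH^k(E;\Q)\arrow\IH^{2m-k}(E;\Q)$ is an
isomorphism. \qed
\end{theorem}

Let $P^k\subset\IH^k(E;\Q)$ be the kernel of $h^{m-k+1}$. Then
\begin{equation}\label{lefschetz}
\IH^*(E;\Q)=\bigoplus_{k=0}^m\ \bigoplus_{j=0}^{m-k}h^jP^k .
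\end{equation}
The cokernel of $h$ is thus $\bigoplus_k P^k$, and its kernel is
$\bigoplus_k h^{m-k}P^k$. For $0\le k\le m$, the sequence \eqref{gysin} gives
isomorphisms
\[
\pi^*:P^k\stackrel{\sim}{\arrow}\IH^k(L;\Q),\qquad
\pi_*:\IH^{2m+1-k}(L;\Q)\stackrel{\sim}{\arrow}h^{m-k}P^k .
\]
Hence there is a unique isomorphism
\[
\Lambda_k:\IH^k(L;\Q)\arrow\IH^{2m+1-k}(L;\Q)
\]
such that $\pi_*\Lambda_k\pi^*x=h^{m-k}x$ for all $x\in P^k$. Let
$r_k\in\Q_{>0}$ be the absolute value of its determinant, computed in bases of
the lattices $\IH^k(L)/\Tors$ and $\IH^{2m+1-k}(L)/\Tors$. When $P^k=0$, we have
$r_k=1$.

\begin{definition}
The {\bf torsion number} and the {\bf regulator} of $Z$ are
\[
T(Z)=\prod_{i=0}^{2m+1}\big|\Tors\IH^i(L)\big|^{(-1)^i},\qquad
R(Z)=\prod_{k=1}^m r_k^{(-1)^{k+1}} .
\]
\end{definition}

\begin{definition}
We call $Z$ {\bf rationally spherical} if $\IH^*(L;\Q)$ or $H^*(L;\Q)$ is
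isomorphic to $H^*(S^{2m+1};\Q)$ as a graded vector space. We say that $Z$ is
{\bf of odd type} if $\IH^k(L;\Q)=0$ for all even $k$ with $0<k\le m$.
\end{definition}

A homeomorphism of cones will always be assumed to preserve the vertex. Since
$Z\setminus\{0\}\cong L\times\R$, such a homeomorphism preserves $T(Z)$ and both
of the properties just defined. The maps $\Lambda_k$, on the other hand, depend on
the circle action on $L$.

\begin{example}\label{dominated}
Suppose that there is a finite surjective morphism $g:W\arrow E$, where $W$ is a
weighted projective space. Since $W$ is a rational homology manifold and $g$ is
finite, $g_*\Q_W$ is the intersection complex of a local system. The trace splits
a constant summand off this local system, so $\IH^*(E;\Q)$ is a direct summand of
$H^*(W;\Q)$. Then $P^k=0$ for $k>0$, and $Z$ is rationally spherical, whatever
the projective embedding of $E$.
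\end{example}

\section{Multiplicity of homogeneous singularities}

Let $A$ be a finitely generated abelian group and $b$ a basis of $A\otimes\Q$.
Let $M$ be the matrix expressing $b$ in a basis of $A/\Tors A$, and put
\[
[A:b]=|\Tors A|\cdot|\det M| .
\]
If $b$ lifts to $A$, this is the index of the subgroup generated by the lift.

\begin{lemma}\label{index}
Let $0\arrow A_1\arrow\cdots\arrow A_s\arrow0$ be an exact sequence of finitely
generated abelian groups, and let $b_i$ be a basis of $A_i\otimes\Q$. Suppose that
$b_i=b_i'\sqcup b_i''$, where $b_i'$ is mapped to zero and $b_i''$ is mapped
bijectively to $b_{i+1}'$. Then $\prod_i[A_i:b_i]^{(-1)^i}=1$.
\end{lemma}

\noindent{\bf Proof.}
Let $K_i\subset A_i$ be the kernel of the outgoing map. Then $b_i'$ is a basis of
$K_i\otimes\Q$, and the sequence $0\to K_i\to A_i\to K_{i+1}\to0$ is exact. It is
enough to check that
\[
[A_i:b_i]=[K_i:b_i']\,[K_{i+1}:b_{i+1}'] .
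\]
Multiplying all basis vectors by one positive integer changes both sides by the
same factor. We may therefore assume that $b_i'$ lifts to $K_i$ and $b_i''$ lifts
to $A_i$. The subgroup generated by these lifts meets $K_i$ in the span of $b_i'$,
and its image in $K_{i+1}$ is the span of a lift of $b_{i+1}'$. The equality is
now the multiplicativity of the index. \qed

\begin{theorem}\label{formula}
Every irreducible complex cone $Z$ satisfies
\[
\mult(Z,0)=\deg Z=T(Z)\,R(Z).
\]
\end{theorem}

\noindent{\bf Proof. Step 1:}
By \eqref{gysin}, the maps $\pi^*:\IH^0(E)\to\IH^0(L)$ and
$\pi_*:\IH^{2m+1}(L)\to\IH^{2m}(E)$ are isomorphisms over $\Z$. Therefore
$r_0=\deg E=\deg Z$.

\medskip

\noindent{\bf Step 2:}
For $0\le k\le m$, choose a basis $B_k$ of $P^k$ such that $\pi^*B_k$ is a basis of
the lattice $\IH^k(L)/\Tors$. By \eqref{lefschetz}, the vectors
\[
h^jx,\qquad x\in B_k,\quad 0\le j\le m-k,\quad 0\le k\le m,
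\]
form a basis of $\IH^*(E;\Q)$. The vectors $\pi^*x$ and $\Lambda_k\pi^*x$ form a
basis of $\IH^*(L;\Q)$. Let $e_i$ and $l_i$ be the indices of these bases in
$\IH^i(E)$ and $\IH^i(L)$. For $0\le k\le m$ we have, by construction,
\begin{equation}\label{indices}
l_k=\big|\Tors\IH^k(L)\big|,\qquad
l_{2m+1-k}=r_k\,\big|\Tors\IH^{2m+1-k}(L)\big| .
\end{equation}

\medskip

\noindent{\bf Step 3:}
These bases satisfy the hypothesis of Lemma~\ref{index} for the sequence
\eqref{gysin}. Indeed, let $x\in B_k$. The map $h$ sends $h^jx$ to $h^{j+1}x$ for
$j<m-k$, and kills $h^{m-k}x$. The map $\pi^*$ sends $x$ to $\pi^*x$, and kills
$h^jx$ for $j>0$. The map $\pi_*$ kills $\pi^*x$, and sends $\Lambda_k\pi^*x$ to
$h^{m-k}x$. We obtain
\[
\prod_i\left(\frac{e_{i-2}\,l_i}{e_i}\right)^{(-1)^i}=1 .
\]
Each $e_i$ occurs twice, with opposite exponents, so $\prod_il_i^{(-1)^i}=1$.
By \eqref{indices}, this reads
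\[
T(Z)\prod_{k=0}^mr_k^{(-1)^{k+1}}=1,
\]
that is, $r_0=T(Z)R(Z)$. Step 1 finishes the proof. \qed

\begin{example}\label{surfaces}
Let $m=1$, and let $\widetilde E$ be the normalization of $E$. The sequence
\eqref{gysin} identifies both $\IH^1(L)$ and $\IH^2(L)/\Tors$ with
$H^1(\widetilde E)$, and $\Lambda_1$ becomes the identity. Hence $R(Z)=1$ for every
cone of dimension at most two.
\end{example}

\begin{example}
Let $E=\C P^1\times\C P^1$ and $h=(a,b)$, with $a$ and $b$ coprime, as in
\cite{BFSV}. The space $P^2$ is spanned by $p=(a,-b)$. The map
$(x,y)\mapsto bx-ay$ identifies $H^2(L)=\Z^2/\Z h$ with $\Z$ and sends $\pi^*p$ to
$2ab$, while $\pi_*$ identifies $H^3(L)$ with $\Z p$. Therefore $r_2=1/(2ab)$.
Here $T(Z)=1$ and $R(Z)=2ab$, so the whole degree comes from the regulator.
\end{example}

\begin{corollary}\label{spherical}
If $Z$ is rationally spherical, then every irreducible complex cone homeomorphic
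to $Z$ has the same degree as $Z$.
\end{corollary}

\noindent{\bf Proof.}
If $\IH^*(L;\Q)$ is that of a sphere, then $R(Z)=1$ and $\deg Z=T(Z)$.

Suppose that $H^*(L;\Q)$ is that of a sphere. The ordinary Gysin sequence shows
that $1,h,\dots,h^m$ is a basis of $H^*(E;\Q)$. Since $E$ is irreducible,
$H^{2m}(E)=\Z$, and $h^m$ is $\deg E$ times a generator. The proof of
Theorem~\ref{formula} then applies to ordinary cohomology, with $B_0=\{1\}$ and
all other $B_k$ empty. It gives
\[
\deg Z=\prod_i\big|\Tors H^i(L)\big|^{(-1)^i}.
\]
In both cases the hypothesis and the resulting expression are topological. \qed

\begin{proposition}\label{odd}
Let $Z$ be of odd type, and let $Z'$ be an irreducible complex cone homeomorphic
to $Z$. Then $\deg Z'$ divides $\prod_{j=1}^m|\Tors\IH^{2j}(L)|$, and
$\deg Z'/\deg Z$ is the square of a rational number.
\end{proposition}

\noindent{\bf Proof. Step 1:}
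The cone $Z'$ is also of odd type, and its link has the same intersection
cohomology. It suffices, then, to prove the divisibility for $Z$ itself. By
\eqref{lefschetz}, the groups $\IH^{2j}(E)$ have rank one for $0\le j\le m$.
Modulo torsion, the map $h:\IH^{2j-2}(E)\to\IH^{2j}(E)$ is multiplication by a
nonzero integer $a_j$, and $\deg Z=|a_1\cdots a_m|$. The cokernel of this map is a
finite group which surjects onto $\Z/a_j$, and it embeds in $\IH^{2j}(L)$ by
\eqref{gysin}. Hence $a_j$ divides $|\Tors\IH^{2j}(L)|$.

\medskip

\noindent{\bf Step 2:}
Let $D_k\in\Q_{>0}$ be the absolute value of the determinant of the Poincar\'e
pairing $\langle\ ,\ \rangle$ between $\IH^k(L)/\Tors$ and
$\IH^{2m+1-k}(L)/\Tors$. Up to sign, this is the pairing between $\IH^k$ and
$\IH_c^{2m+2-k}$ of $Z\setminus\{0\}$. The regular part of this space is
connected, so its orientation is unique up to sign. Thus $D_k$ is a topological
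invariant of $Z$.

For $x,y\in P^k$, the projection formula gives
\[
\langle\pi^*x,\Lambda_k\pi^*y\rangle=\pm\langle x,h^{m-k}y\rangle_E ,
\]
with a sign independent of $x$ and $y$. When $k$ is odd, this is a nondegenerate
skew-symmetric form over $\Q$. Its determinant in the basis $B_k$ has absolute
value $r_kD_k$, and is the square of a Pfaffian. When $k>0$ is even, $r_k=1$.
By Theorem~\ref{formula}, the class of $\deg Z$ in $\Q^*/(\Q^*)^2$ is that of
\[
T(Z)\prod_{k\le m,\ k\text{ odd}}D_k ,
\]
and this number is the same for $Z$ and $Z'$. \qed

\section{Lipschitz invariance of singularities}

All germs below are reduced, of pure positive dimension, and carry the outer
metric. Bi-Lipschitz homeomorphisms are not required to extend to the ambient
spaces, which may have different dimensions.

Let $Z_1,\dots,Z_s$ be the irreducible components of the tangent cone of a complex
analytic germ $(X,0)$. Each $Z_i$ has a {\bf relative multiplicity} $k_X(Z_i)$,
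the number of sheets of $X$ which approach a general point of $Z_i$. One has
\begin{equation}\label{relative}
\mult(X,0)=\sum_{i=1}^sk_X(Z_i)\deg Z_i
\end{equation}
(see \cite{KR}, \cite{FS}). The passage from germs to cones is provided by the
following result of Sampaio and of Fernandes and Sampaio.

\begin{theorem}[\cite{Sa1}, \cite{FS}; see also \cite{FFS}, \cite{FS2}]\label{tangent}
Let $(X,0)$ and $(Y,0)$ be bi-Lipschitz equivalent complex analytic germs. Then
there is a bi-Lipschitz homeomorphism $\psi$ between their tangent cones, with
$\psi(0)=0$. The sets $Z_i'=\psi(Z_i)$ are the irreducible components of the
tangent cone of $Y$, and $k_Y(Z_i')=k_X(Z_i)$. \qed
\end{theorem}

We can now state our main theorem. Its hypotheses concern only one of the two germs.

\begin{theorem}\label{main}
Let $(X,0)$ and $(Y,0)$ be bi-Lipschitz equivalent complex analytic germs of any
dimension and codimension, and let $Z_i$, $Z_i'$ be the corresponding components
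of their tangent cones.
\begin{itemize}
\item[(a)] One has
\[
\mult(Y,0)=\sum_{i=1}^sk_X(Z_i)\,\deg Z_i\;\frac{R(Z_i')}{R(Z_i)} ,
\]
and the number $\sum_ik_X(Z_i)\deg Z_i/R(Z_i)$ is a bi-Lipschitz invariant of $(X,0)$.
\item[(b)] If every $Z_i$ is rationally spherical, then $\mult(X,0)=\mult(Y,0)$.
\item[(c)] If every $Z_i$ is rationally spherical or of odd type, then each ratio
$\deg Z_i'/\deg Z_i$ is a rational square, and only finitely many multiplicities
occur in the bi-Lipschitz class of $(X,0)$.
\end{itemize}
\end{theorem}

\noindent{\bf Proof.}
By Theorem~\ref{tangent}, the cones $Z_i$ and $Z_i'$ are homeomorphic and have
the same relative multiplicity. Theorem~\ref{formula} gives
\[
\frac{\deg Z_i}{R(Z_i)}=T(Z_i)=T(Z_i')=\frac{\deg Z_i'}{R(Z_i')} .
\]
Together with \eqref{relative}, this proves (a). Item (b) follows from
Corollary~\ref{spherical} and \eqref{relative}. In (c), Corollary~\ref{spherical}
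and Proposition~\ref{odd} give the assertion about squares, and bound each
$\deg Z_i'$ in terms of $Z_i$ alone. By \eqref{relative}, $\mult(Y,0)$ is then
bounded in terms of $X$. \qed

\medskip

By Example~\ref{surfaces}, item (a) contains the invariance of multiplicity in
dimension two proved in \cite{FFS}. Item (b) applies to the following class of
germs, whose singularities need not be isolated.

\begin{corollary}
Give the coordinates of $\C^n$ positive integer weights. Let
$F=F_0+F_1:(\C^n,0)\arrow(\C^N,0)$ be a holomorphic germ, where all components of
$F_0$ are weighted homogeneous of the same degree $q$, $F_0^{-1}(0)=\{0\}$, and
$F_1$ has weighted order greater than $q$. Let $X$ be the image of $F$. Then every
complex analytic germ bi-Lipschitz equivalent to $(X,0)$ has multiplicity
$\mult(X,0)$.
\end{corollary}

\noindent{\bf Proof.}
Write $t\cdot x$ for the weighted action of $t>0$. As $t\to0$, the maps
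$t^{-q}F(t\cdot x)$ converge to $F_0$ uniformly on the unit sphere, where $F_0$
has no zeros. Hence $F$ is finite, $X$ is analytic, and the tangent cone of $X$ is
$F_0(\C^n)$. Its base is the image of a weighted projective space under a finite
morphism. Example~\ref{dominated} and Theorem~\ref{main}(b) apply. \qed

\medskip

Finally, the argument of \cite{BFSV} shows that in the setting of that paper the
hypotheses of (b) and (c) cannot be weakened.

\begin{proposition}
Let $Z$ be the cone over a smooth connected projective surface, and suppose that
its link $L$ is simply connected. If $Z$ is not rationally spherical, then
infinitely many multiplicities occur in the bi-Lipschitz class of $(Z,0)$.
\end{proposition}

\noindent{\bf Proof. Step 1:}
The base $E$ is simply connected, so $H^2(E)$ is free and $H^3(E)=0$. By
\eqref{gysin} and Poincar\'e duality, $H_2(L)\cong H^3(L)$ embeds in $H^2(E)$.
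Thus $H_2(L)\cong\Z^k$, and $k\ge1$ because $L$ is not a rational homology sphere.
By Barden's classification \cite{Ba}, a closed simply connected $5$-manifold with
free $H_2$ is determined up to diffeomorphism by the rank of $H_2$ and by whether
$w_2$ vanishes.

\medskip

\noindent{\bf Step 2:}
Let $E'$ be the blow-up of $\C P^2$ at $k$ distinct points. Let $H$ be the pullback
of a line and $C_1,\dots,C_k$ the exceptional curves. For large $a$, the class
$h_a=aH-\sum C_i$ is very ample, and it defines a cone $Z_a$ of degree $a^2-k$.
Since $h_a$ is indivisible, the link $L_a$ is simply connected, and
$H_2(L_a)\cong\Z^k$. The class $w_2(L_a)$ is the pullback of
$w_2(E')=H+\sum C_i\ne0$. The kernel of the pullback on $H^2(E';\Z/2)$ is
generated by $h_a$. Therefore $w_2(L_a)=0$ exactly when $a$ is odd.

It follows that $L_a$ is diffeomorphic to $L$ for all large $a$ of a suitable
parity. A diffeomorphism between compact submanifolds of spheres is bi-Lipschitz.
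So is its radial extension to the cones, because
$|tx-t'x'|^2=(t-t')^2+tt'|x-x'|^2$ for unit vectors $x,x'$. \qed

\end{document}
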